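\documentclass{amsart}
\usepackage{amsmath,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\wcat}{\operatorname{wcat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Cone-decomposition and L-S category of Stiefel manifolds]
{On the cone-decomposition and the Lusternik-Schnirelmann category of
  Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a cone-decomposition of the real and quaternionic
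  Stiefel manifolds of $k$-frames in $n$-space.
  We determine their L-S categories for $n = 2k-1$ and $n = 2k-2$,
  beyond the range $n \geq 2k$ in which they were known.
\end{abstract}

\maketitle

\section{Introduction}

All spaces below are of CW homotopy type.
We write $\cat X \leq r$ if $X$ can be covered by $r+1$ open sets whose
inclusions into $X$ are null homotopic; the least such $r$ is the
Lusternik-Schnirelmann category of $X$.

Two companion invariants will be used.
The weak category satisfies $\wcat X \leq r$ when the diagonal map from
$X$ to its $(r+1)$-fold smash power is null homotopic.
Hence a non-zero product of $r$ reduced classes in a multiplicative
cohomology theory gives $\wcat X \geq r$.
By Ganea \cite{ganea1}, the strong category satisfies $\Cat X \leq r$
when $X$ has a cone-decomposition of length $r$, that is, when its
homotopy type is reached from a point by attaching $r$ cones in
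succession.
One always has
\begin{equation*}
  \wcat X \leq \cat X \leq \Cat X;
\end{equation*}
see \cite{clot}.

Let $V_{n,k}(\F)$ be the Stiefel manifold of orthonormal $k$-frames in
$\F^n$.
The computation of its category belongs to the first problem on Ganea's
list \cite{ganea2}.
Singhof \cite{singhof} proved that $\cat V_{n,k}(\C) = k$ for all $n$.
For $\F = \R$ and $\HH$, Nishimoto \cite{nishimoto} proved that
$\cat V_{n,k}(\F) = k$ when $n \geq 2k$, and Kadzisa and Mimura
\cite{km} obtained this again from a Morse-Bott function.
For $n < 2k$ there are results on individual groups, such as $SO(n)$
for $n \leq 10$ \cite{js,imn2,ikm}, $Sp(2)$ \cite{schweitzer} and
$Sp(3)$ \cite{fgst}.
There is also the inequality $\cat Sp(n) \leq n(n+1)/2$ of
Mac\'{\i}as-Virg\'os and Pereira-S\'aez \cite{mp}, and Kishimoto
\cite{kishimoto} has given a lower bound for $\cat V_{n,k}(\HH)$.
Mac\'{\i}as-Virg\'os, Pereira-S\'aez and Tanr\'e \cite{mpt} studied the
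quaternionic manifolds with $n \geq 2k-2$ and computed the category of
the subspace $Sp(k)$ in them.

The first open families are therefore $n = 2k-1$ and $n = 2k-2$.
For these the known lower bounds are $k$ or $k+1$.
The best upper bound that we know of comes from dimension and
connectivity, and is about $3k/2$.
We settle both families over both fields.

\begin{thm}
  \label{thm:main}
  The following equalities hold.
  \begin{enumerate}
  \item For $V = V_{2k-1,k}(\R)$ with $k \geq 2$,
    $\wcat V = \cat V = \Cat V = k+1$.
  \item For $V = V_{2k-2,k}(\R)$ with $k \geq 3$,
    $\wcat V = \cat V = k+1$.
  \item For $V = V_{2k-1,k}(\HH)$ with $k \geq 1$,
    $\wcat V = \cat V = \Cat V = k$.
  \item For $V = V_{2k-2,k}(\HH)$ with $k \geq 2$,
    $\wcat V = \cat V = \Cat V = k+1$.
  \end{enumerate}
\end{thm}

Three of the four upper bounds come from an estimate that holds for all
$n$ and $k$.
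It contains the upper bounds of \cite{nishimoto} and \cite{mp} as its
two extreme cases.

\begin{thm}
  \label{thm:cone}
  Put $\ell = n-k$ if $\F = \R$ and $n > k$, and put $\ell = n-k+1$ if
  $\F = \HH$.
  Then
  \begin{equation*}
    \Cat V_{n,k}(\F) \leq \sum_{i=1}^k \lceil i/\ell \rceil.
  \end{equation*}
\end{thm}

In the real case this gives the excess over $k$ within a factor of two
in a wide range.

\begin{cor}
  \label{cor:range}
  If $0 \leq j \leq k/2$, then
  $k + \lceil j/2 \rceil \leq \cat V_{2k-j,k}(\R) \leq k+j$.
\end{cor}

We do not determine the category when $n \leq 2k-3$.

Our starting point is the computation of $\cat Spin(7) = 5$ by Iwase,
Mimura and Nishimoto \cite{imn}.
They write $Spin(7)$ as the union of the unitary subgroup $SU(4)$, of
category $3$, and its product with an even-dimensional cell.
They then collect the product cells into cones, in such a way that the
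even cell counts twice.
We use both parts of this idea.
For Theorem \ref{thm:cone} we refine the rank filtration of Miller
\cite{miller} into products of blocks, and collect these into cones,
the $i$-th block counting $i$ times.
This gives only $k+2$ for $V_{2k-2,k}(\R)$.
There we split the manifold into a unitary part and a bundle of
even-dimensional cells over a copy of that part.
The unitary part contributes $k-1$, by Singhof's method of avoiding
eigenvalues, and the cell contributes $2$.
The main difficulty is to make the two contributions add.

Section 2 contains the cone-decomposition and the proof of Theorem
\ref{thm:cone}.
Section 3 treats $V_{2k-2,k}(\R)$ through its unitary part.
In Section 4 we supply the lower bounds and finish the proof of Theorem
\ref{thm:main}.

\section{The cone-decomposition of $V_{n,k}(\F)$}

In this section $\F = \R$ or $\HH$, and $m = n-k$.
Scalars act on the right, and $h(v,v') = \sum \bar v_j v'_j$.
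We regard $V = V_{n,k}(\F)$ as the space of linear isometries
$y : \F^k \to \F^k \oplus \F^m$, based at the inclusion $\iota$.
For an injective linear map $M$ we put $\Pi(M) = M(M^*M)^{-1/2}$; this
is an isometry with the same image as $M$.
For a subspace $W \subset \F^k$, let $R_W \in V$ be equal to $-\iota$
on $W$ and to $\iota$ on $W^\perp$.

Split $\F^k = E_1 \oplus \cdots \oplus E_g$ into coordinate subspaces
with $\dim E_i = \ell$ for $i < g$ and $\dim E_g \leq \ell$.
Put $L_i = E_1 \oplus \cdots \oplus E_i$ and $L_0 = 0$, and define
\begin{equation*}
  r_i(y) = \rank \bigl( (y-\iota)|_{L_{i-1}^\perp} \bigr), \qquad
  F_s = \{ y \in V \; | \; r_1(y) + \cdots + r_g(y) \leq s \}.
\end{equation*}
The sets $F_s$ are compact and semialgebraic.
We have $F_0 = \{\iota\}$, and $F_s = V$ for
\begin{equation*}
  s = \sum_{i=1}^g \dim L_{i-1}^\perp = \sum_{i=1}^k \lceil i/\ell \rceil.
\end{equation*}

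Let $W(y)$ be the orthogonal complement of $\ker (y-\iota)$ in $\F^k$.
Then $y$ maps $W(y)$ into $W(y) \oplus \F^m$, and
$r_i(y) = \dim W(y) - \dim (W(y) \cap L_{i-1})$.
For $\mathbf d = (d_1, \ldots, d_g)$ with $0 \leq d_i \leq \dim E_i$,
we define
\begin{align*}
  S_{\mathbf d} & = \{ y \in V \; | \;
  \dim (W(y) \cap L_i) = d_1 + \cdots + d_i \text{ for all } i \}, \\
  G_{\mathbf d} & = \{ R_W \; | \; W = W_1 \oplus \cdots \oplus W_g, \
  W_i \subset E_i, \ \dim W_i = d_i \}.
\end{align*}
Thus $G_{\mathbf d} \subset S_{\mathbf d}$ is a product of
Grassmannians.
On $S_{\mathbf d}$ we have $r_i = d_i + \cdots + d_g$, so the sum of
the $r_i$ is $|\mathbf d| = \sum i\,d_i$.
The $r_i$ are lower semicontinuous, and hence they are locally constant
on any set on which their sum is constant.
Therefore $F_s \setminus F_{s-1}$ is the topological sum of the
$S_{\mathbf d}$ with $|\mathbf d| = s$.

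\begin{lem}
  \label{lem:retract}
  $G_{\mathbf d}$ is a deformation retract of $S_{\mathbf d}$.
\end{lem}
\begin{proof}
  First we deform $y$ to $R_W$, where $W = W(y)$ depends continuously
  on $y \in S_{\mathbf d}$.
  Put $M_t = ((1-t)y - t\iota)|_W$.
  Since $y$ fixes no non-zero vector of $W$, we have
  $\RE h(v,yv) < |v|^2$ for $0 \neq v \in W$.
  So for $0 < t < 1$ all eigenvalues of $P = (M_t^*M_t)^{1/2}$ exceed
  $|1-2t|$, and in particular $M_t$ is injective.
  If $\Pi(M_t)$ fixed a non-zero vector $Pv$, we would have
  $(1-t)yv = (P+t)v$.
  This is impossible, because $|(P+t)v| > (1-t)|v|$.
  Hence the frame which is $\Pi(M_t)$ on $W$ and $\iota$ on $W^\perp$
  stays in $S_{\mathbf d}$, and it moves from $y$ to $R_W$.

  Next we deform $W$.
  The orthogonal complement of $W \cap L_{i-1}$ in $W \cap L_i$ is the
  graph of a linear map $\varphi_i : W_i \to L_{i-1}$, where $W_i$ is a
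  $d_i$-dimensional subspace of $E_i$.
  Both $W_i$ and $\varphi_i$ depend continuously on $W$.
  The sum of the graphs of the maps $t\varphi_i$ meets each $L_i$ in
  dimension $d_1 + \cdots + d_i$.
  It joins $W$ to $W_1 \oplus \cdots \oplus W_g$.
  Both deformations leave $G_{\mathbf d}$ fixed.
\end{proof}

The choice of $\ell$ is made for the sake of the next lemma.

\begin{lem}
  \label{lem:path}
  Let $s = |\mathbf d| > 0$.
  There is a homotopy $\gamma_t : G_{\mathbf d} \to F_s$, starting at
  the inclusion, such that $\gamma_t(G_{\mathbf d}) \subset
  S_{\mathbf d}$ for $t < 1$ and $\gamma_1$ is a null homotopic map
  into $F_{s-1}$.
\end{lem}
\begin{proof}
  Fix $i$ with $d_i > 0$.
  We choose a linear map $f : E_i \to \F^m$ and a skew-Hermitian
  operator $A$ on $E_i$ such that
  \begin{equation}
    \label{eq:aniso}
    h(v,Av) \neq 0 \quad \text{for all non-zero } v \in \ker f.
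  \end{equation}
  If $\F = \R$, then $\dim E_i \leq m$, and we take $f$ injective and
  $A = 0$.
  If $\F = \HH$, then $\dim E_i \leq m+1$, and we take $f$ with kernel
  a coordinate line.
  We let $A$ be left multiplication by a unit imaginary quaternion on
  this line, and zero on its complement.

  Let $R_W \in G_{\mathbf d}$, and let $p$ be the orthogonal projection
  onto $W_i$.
  Put
  \begin{equation*}
    M_t = -(\cos \pi t)\,\iota + (\sin \pi t)(pA + f) :
    W_i \longrightarrow W_i \oplus \F^m.
  \end{equation*}
  Suppose that $0 < t < 1$ and that $M_tv = Pv$ for some Hermitian
  operator $P$ on $W_i$.
  Then $fv = 0$ and $h(v,M_tv)$ is real.
  Since $h(v,Av)$ is purely imaginary, it vanishes, and $v = 0$ by
  (\ref{eq:aniso}).
  The case $P = 0$ shows that $M_t$ is injective.
  The case $P = (M_t^*M_t)^{1/2}$ shows that $\Pi(M_t)$ fixes no
  non-zero vector.

  Let $\gamma_t(R_W)$ be $\Pi(M_t)$ on $W_i$ and $R_W$ on $W_i^\perp$.
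  This frame lies in $S_{\mathbf d}$ for $t < 1$.
  For $t = 1$ it lies in $G_{\mathbf d'}$, where $\mathbf d'$ is
  obtained from $\mathbf d$ by replacing $d_i$ with $0$.
  Treating the remaining blocks one after another in the same way, we
  contract $G_{\mathbf d'}$ to $\iota$ inside
  $F_{|\mathbf d'|} \subset F_{s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
  We show by induction on $s$ that $F_s$ is obtained from $F_{s-1}$, up
  to homotopy, by attaching one cone.
  By the induction hypothesis $F_{s-1}$ is connected.
  Put $S = F_s \setminus F_{s-1}$, and let $G$ be the union of the
  $G_{\mathbf d}$ with $|\mathbf d| = s$.
  The pair $(F_s,F_{s-1})$ is triangulable, so $F_{s-1}$ is a
  deformation retract of an open neighbourhood $U$ in $F_s$.
  Then $F_s$ is the homotopy pushout of
  $U \leftarrow U \cap S \rightarrow S$.

  Take the homotopy $\gamma_t$ of Lemma \ref{lem:path} on each
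  component of $G$.
  Since $G$ is compact, there is $t_0 < 1$ with
  $\gamma_t(G) \subset U$ for $t \geq t_0$.
  The map $\sigma = \gamma_{t_0} : G \to U \cap S$ is null homotopic in
  $U$.
  By Lemma \ref{lem:retract}, it is a homotopy equivalence when
  regarded as a map into $S$.

  Let $A_s = (U \cap S) \cup_\sigma CG$.
  The first property of $\sigma$ extends the inclusion of $U \cap S$ to
  a map $A_s \to U$.
  The second shows that the homotopy pushout of
  $A_s \leftarrow U \cap S \rightarrow S$, which is
  $S \cup_\sigma CG$, is contractible.
  Pasting the two homotopy pushouts, we obtain
  $F_s \simeq U \cup CA_s \simeq F_{s-1} \cup CA_s$.
\end{proof}

\section{The unitary part of $V_{2k-2,k}(\R)$}

In this section $k = m+2$ and $n = 2m+2$ with $m \geq 1$.
We identify $\R^n$ with $\C^{m+1} = \C e \oplus \C^m$.
Let $h$ be the Hermitian product, antilinear in the first variable, and
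let $\langle\ ,\ \rangle = \RE h$.
We identify $\R^k$ with the real subspace $E = \C e \oplus \R^m$, so
that $V = V_{n,k}(\R)$ is the space of real isometries
$y : E \to \C^{m+1}$.
For a unit vector $z$ we write $R_z$ for the real reflection
$x \mapsto x - 2\langle z,x \rangle z$.

The \emph{unitary part} of $V$ is the subspace
\begin{equation*}
  V^+ = \{ y \in V \; | \; y(ie) = i\,y(e) \}.
\end{equation*}
It is the union of the translates of $V_{2m,m}(\R)$ by $U(m+1)$.
Let $\kappa$ be the isometry of $E$ which is complex conjugation on
$\C e$ and the identity on $\R^m$.

For $y \in V$ put $u = y(e)$, and let $\theta(y) \in [0,\pi]$ be the
angle between $y(ie)$ and $iu$.
If $\theta(y) < \pi$, we rotate the frame $y$, in the plane of these two
vectors, along the shorter arc until $y(ie)$ reaches $iu$.
The result is denoted by $y^+$.
If $\theta(y) > 0$, we rotate in the same way until $y(ie)$ reaches
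$-iu$, and write the result as $y^- \kappa$.
These rotations fix $u$, and both $y^+$ and $y^-$ lie in $V^+$.

\begin{lem}
  \label{lem:charts}
  The maps $y \mapsto y^+$ on $\{\theta < \pi\}$ and
  $y \mapsto y^-\kappa$ on $\{\theta > 0\}$ are continuous, and are
  homotopic to the inclusions into $V$.
  If $0 < \theta(y) < \pi$, then $y^- = R_z y^+$ for a unit vector $z$
  with $h(u,z) = 0$.
\end{lem}
\begin{proof}
  The rotations themselves give the homotopies.
  Write $y(ie) = (\cos\theta)\,iu + (\sin\theta)\,z$, where $z$ is a
  unit vector orthogonal to $u$ and $iu$.
  The frames $y^-\kappa$ and $y^+$ differ by the rotation through $\pi$
  in the plane of $iu$ and $z$, which is $R_{iu}R_z$.
  Since $y^-\kappa = R_{iu}y^-$, we obtain $y^- = R_zy^+$.
\end{proof}

We call a complex number $w$ with $|w| = 1$ an \emph{eigenvalue} of
$y \in V$ if $yv = wv$ for some non-zero $v \in E$.
A frame in $V^+$ extends to a complex linear endomorphism of
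$\C^{m+1}$, so it has at most $m+1$ eigenvalues.
The next proposition says that passing from $y^+$ to $y^-$ raises this
count by at most one.
Its proof uses Cauchy transforms, as in the classical theory of rank
one perturbations of unitary matrices \cite{simon}.

\begin{prop}
  \label{prop:count}
  Let $y \in V^+$ and $u = y(e)$.
  Let $z$ be a unit vector with $h(u,z) = 0$, and put $y' = R_zy$.
  Let $S$ be a set of eigenvalues of $y$ and $S'$ a set of eigenvalues
  of $y'$, possibly empty, whose convex hulls in $\C$ are disjoint.
  Then $|S| + |S'| \leq m+2$.
\end{prop}
\begin{proof}
  Suppose that $J = S \cup S'$ has at least $m+3$ elements.
  For $w \in J$ choose a non-zero vector $v_w = a_we + r_w$, with
  $a_w \in \C$ and $r_w \in \R^m$, such that $yv_w = wv_w$ if
  $w \in S$ and $y'v_w = wv_w$ if $w \in S'$.
  Put $\beta_w = \langle z,yv_w \rangle$.
  For a function $c : J \to \C$ we write
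  \begin{equation*}
    [c] = \sum_{w \in J} c(w)v_w \in \C^{m+1}, \quad
    \beta(c) = \sum_{w \in S} c(w)\beta_w, \quad
    \beta'(c) = \sum_{w \in S'} c(w)\beta_w,
  \end{equation*}
  and $wc$ denotes the function $w \mapsto w\,c(w)$.
  The map $y$ extends to a complex linear map $Y$ on $\C^{m+1}$.
  The functional $\langle z, y(\,\cdot\,) \rangle$ vanishes on $\C e$,
  so it has a complex linear extension as well.
  It follows that
  \begin{equation}
    \label{eq:shift}
    [wc] = Y[c] - 2\beta'(c)z, \qquad
    \beta(c) + \beta'(c) = 0 \ \text{ if } [c] = 0.
  \end{equation}

  \emph{First we normalize the vectors $v_w$.}
  Put
  \begin{equation*}
    D = \{ c \; | \; [c] = 0 \}, \qquad
    D_0 = \{ c \in D \; | \; \beta(c) = 0 \}.
  \end{equation*}
  Then $\dim_{\C} D \geq 2$, so $D_0 \neq 0$.
  By (\ref{eq:shift}) we have $[wc] = 2\beta(c)z$ for $c \in D$, and
  hence $wD_0 \subset D$.
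  No non-zero subspace of $D$ is invariant under multiplication by $w$,
  because such a subspace would contain a non-zero function supported
  at one point.

  Since the $r_w$ are real, for $c \in D$ we have
  $[\bar c] = \alpha(c)e$, where $\alpha : D \to \C$ is antilinear.
  For $c \in D_0$ we apply (\ref{eq:shift}) to the function
  $\overline{wc}$, and find
  \begin{equation}
    \label{eq:alpha}
    \alpha(c)\,e = \alpha(wc)\,u + 2\,\overline{\beta(wc)}\,z.
  \end{equation}
  As $u$ and $z$ are independent over $\C$, this shows that
  $D_0 \cap \ker\alpha$ is invariant under $w$, so it is zero.
  Thus $\dim D_0 = 1$ and $\dim D = 2$.
  Let $c$ span $D_0$.
  We have $\alpha(c) \neq 0$, and also $\beta(wc) \neq 0$, since $D_0$
  is not invariant.
  Dividing (\ref{eq:alpha}) by $\alpha(c)$, we get
  \begin{equation}
    \label{eq:zeta}
    e = \bar\zeta u + \sigma z, \qquad
    |\zeta|^2 + |\sigma|^2 = 1, \qquad \sigma \neq 0,
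  \end{equation}
  where $\bar\zeta = \alpha(wc)/\alpha(c)$.
  In particular $|\zeta| < 1$.

  The function $c_0 = (w-\zeta)c$ spans the line $\ker\alpha \subset D$,
  and $\beta(c_0) \neq 0$.
  This line is invariant under complex conjugation.
  After rescaling $c$ we may therefore assume that $c_0$ is real and
  that $\beta(c_0) = 1$.
  We discard the points of $J$ at which $c_0$ vanishes, and we replace
  $v_w$ by $c_0(w)v_w$ at the others.
  Put $\rho_w = \beta_w$ for $w \in S$ and $\rho_w = -\beta_w$ for
  $w \in S'$.
  For $\lambda \notin J$ put
  \begin{equation*}
    f_\lambda(w) = \frac1{w-\lambda}, \qquad
    b(\lambda) = \sum_{w \in S} \frac{\rho_w}{w-\lambda}, \qquad
    b'(\lambda) = \sum_{w \in S'} \frac{\rho_w}{w-\lambda}.
  \end{equation*}
  Here and below a prime refers to $S'$, never to a derivative.
  The functions $c_0$ and $c$ have now become $1$ and $f_\zeta$, so
  \begin{equation}
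    \label{eq:normal}
    [1] = 0, \quad [w] = 2z, \quad
    \sum_{w \in S} \rho_w = \sum_{w \in S'} \rho_w = 1, \quad
    b(\zeta) = b'(\zeta) = 0.
  \end{equation}
  We shall prove that all the $\rho_w$ are non-negative.

  \emph{Next we compute the $e$-component of $[f_\lambda]$.}
  Write $[f_\lambda] = A(\lambda)e + R(\lambda)$ with
  $R(\lambda) \in \C^m$.
  For $w,x \in J$ let $\chi(w,x)$ be $1$ if exactly one of $w$, $x$
  lies in $S$, and $0$ otherwise.
  Since $y$ and $y' = R_zy$ are isometries, we have
  \begin{equation}
    \label{eq:gram}
    \langle wv_w, xv_x \rangle - \langle v_w,v_x \rangle
    = 2\rho_w\rho_x\chi(w,x).
  \end{equation}
  Twice the left side equals
  $-(1-\bar wx)\bigl(h(v_w,v_x) - h(xv_x,wv_w)\bigr)$.
  Hence for $x \neq w$
  \begin{equation*}
    h(v_w,v_x) - h(xv_x,wv_w) = \frac{4w\rho_w\rho_x\chi(w,x)}{x-w},
  \end{equation*}
  while for $x = w$ the left side is zero.
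  We sum over $x$ and use (\ref{eq:normal}).
  This gives $h(z,v_w) = -2\rho_wb'(w)$ for $w \in S$, and
  $h(z,v_w) = -2\rho_wb(w)$ for $w \in S'$.
  By partial fractions,
  \begin{equation*}
    h(z,[f_\lambda]) = -2b(\lambda)b'(\lambda).
  \end{equation*}

  On the other hand $a_w = h(u,yv_w) = h(u,y'v_w)$, so that
  $a_w = h(u,wv_w)$ for every $w \in J$.
  Since $wf_\lambda = 1 + \lambda f_\lambda$, we obtain
  $A(\lambda) = \lambda\,h(u,[f_\lambda])$.
  By (\ref{eq:zeta}) we also have
  $A(\lambda) = \zeta\,h(u,[f_\lambda]) + \bar\sigma\,h(z,[f_\lambda])$.
  Combining these equalities, we have
  \begin{equation}
    \label{eq:A}
    (\lambda-\zeta)A(\lambda) = -2\bar\sigma\lambda\,b(\lambda)b'(\lambda).
  \end{equation}

  From now on let $|\lambda| < 1$, and assume for the moment that
  $\lambda \neq 0, \zeta$.
  Write $[\bar f_\lambda] = A^\sharp e + \overline{R(\lambda)}$.
  With $\lambda^* = 1/\bar\lambda$ we have
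  $\bar f_\lambda = -\lambda^*(1 + \lambda^*f_{\lambda^*})$.
  This gives $A^\sharp = -(\lambda^*)^2A(\lambda^*)$ and
  $b(\lambda^*) = -\bar\lambda\,\overline{(1+\lambda b(\lambda))}$, and
  likewise for $b'$.
  Put
  \begin{equation*}
    p = |1+\lambda b(\lambda)|^2, \qquad q = |\lambda b(\lambda)|^2,
  \end{equation*}
  and define $p'$ and $q'$ in the same way from $b'$.
  Applying (\ref{eq:A}) at $\lambda$ and at $\lambda^*$, we obtain
  \begin{equation}
    \label{eq:AA}
    |\lambda A(\lambda)|^2 = \frac{4|\sigma|^2qq'}{|\lambda-\zeta|^2},
    \qquad
    |A^\sharp|^2 = \frac{4|\sigma|^2pp'}{|1-\bar\lambda\zeta|^2}.
  \end{equation}

  \emph{Thirdly we compute the length of $R(\lambda)$.}
  Put $P(w) = |w-\lambda|^{-2}$ and
  \begin{equation*}
    U = \sum_{w \in S} \rho_wP(w), \qquad
    U' = \sum_{w \in S'} \rho_wP(w).
  \end{equation*}
  The formula for the Poisson kernel gives
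  \begin{equation}
    \label{eq:poisson}
    (1-|\lambda|^2)U = \RE(1+2\lambda b(\lambda)) = p-q,
  \end{equation}
  and similarly $(1-|\lambda|^2)U' = p'-q'$.
  From (\ref{eq:gram}) we have $|[wP]|^2 - |[P]|^2 = 4UU'$.
  Moreover
  \begin{equation*}
    [wP] - \lambda[P] = [\bar f_\lambda], \qquad
    [P] - \bar\lambda[wP] = [wf_\lambda] = \lambda[f_\lambda].
  \end{equation*}
  Subtracting the squared lengths of these two vectors, we get
  \begin{equation*}
    |[\bar f_\lambda]|^2 - |\lambda|^2|[f_\lambda]|^2
    = 4(1-|\lambda|^2)UU',
  \end{equation*}
  that is,
  \begin{equation*}
    (1-|\lambda|^2)|R(\lambda)|^2
    = 4(1-|\lambda|^2)UU' + |\lambda A(\lambda)|^2 - |A^\sharp|^2.
  \end{equation*}
  Put $B = |\lambda-\zeta|^2/|1-\bar\lambda\zeta|^2$.
  Then $B < 1$, and
  $1-B = (1-|\lambda|^2)|\sigma|^2/|1-\bar\lambda\zeta|^2$.
  Substituting (\ref{eq:AA}) and (\ref{eq:poisson}), we obtain
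  \begin{equation}
    \label{eq:factor}
    \begin{split}
      \tfrac14(1-|\lambda|^2)^2|R(\lambda)|^2
      & = (p-q)(p'-q') + (1-B)\Bigl(\frac{qq'}B - pp'\Bigr) \\
      & = B\Bigl(p-\frac qB\Bigr)\Bigl(p'-\frac{q'}B\Bigr).
    \end{split}
  \end{equation}

  \emph{Finally we derive a contradiction.}
  Since $b(\zeta) = 0$, the function $\Phi = p - q/B$ extends
  continuously to the whole open unit disc, and $\Phi(0) = 1$, whether
  or not $\zeta = 0$.
  The same holds for $p' - q'/B$, so (\ref{eq:factor}) is valid on the
  whole disc.

  The rational function $R$ is not identically zero.
  Otherwise every $r_w$ would vanish, and we would have $u = we$ for
  every $w \in J$; but $S$ and $S'$ are both non-empty by
  (\ref{eq:normal}).
  So $R$ has finitely many zeros, and by (\ref{eq:factor}) so has
  $\Phi$.
  The complement of a finite set in the disc is connected, and hence
  $\Phi \geq 0$ everywhere.
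  As $B < 1$, it follows that $p \geq q$.
  By (\ref{eq:poisson}), $U \geq 0$ throughout the disc.
  Letting $\lambda$ tend to $w \in S$, we conclude that
  $\rho_w \geq 0$.
  The same argument applies to $S'$.

  The equation $b(\zeta) = 0$ can be written as
  \begin{equation*}
    \sum_{w \in S} \frac{\rho_w}{|w-\zeta|^2}\,(w-\zeta) = 0.
  \end{equation*}
  Its coefficients are non-negative and not all zero, so $\zeta$ lies
  in the convex hull of $S$.
  For the same reason $\zeta$ lies in the convex hull of $S'$.
  This contradicts the hypothesis.
\end{proof}

\begin{thm}
  \label{thm:unitary}
  For $k \geq 3$ we have $\cat V_{2k-2,k}(\R) \leq k+1$.
\end{thm}
\begin{proof}
  For $|w| = 1$, let $\Omega_w \subset V$ be the open set of frames of
  which $w$ is not an eigenvalue.
  For $y \in \Omega_w$ and $t \in [0,1]$ the map $(1-t)y - tw\iota$ is
  injective.
  Applying $\Pi$ to it, we contract $\Omega_w$ in $V$.

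  Choose distinct points $w_1, \ldots, w_{m+4}$ in cyclic order on the
  unit circle, and angles
  $0 < \theta_1 < \cdots < \theta_{m+4} < \pi$.
  Put
  \begin{equation*}
    O_j = \{ y \; | \; \theta(y) < \theta_j, \ y^+ \in \Omega_{w_j} \}
    \cup \{ y \; | \; \theta(y) > \theta_j, \ y^- \in \Omega_{w_j} \}.
  \end{equation*}
  This is a union of two disjoint open sets.
  By Lemma \ref{lem:charts}, the first can be deformed in $V$ into
  $\Omega_{w_j}$ and the second into $\Omega_{w_j}\kappa$.
  Since $V$ is connected, the inclusion of $O_j$ is null homotopic.

  Suppose that some $y \in V$ lies in none of the $O_j$, and put
  \begin{equation*}
    S = \{ w_j \; | \; \theta(y) < \theta_j \}, \qquad
    S' = \{ w_j \; | \; \theta(y) > \theta_j \}.
  \end{equation*}
  Then $|S| + |S'| \geq m+3$.
  The points of $S$ are eigenvalues of $y^+$, and those of $S'$ are
  eigenvalues of $y^-$.
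  If $\theta(y)$ is $0$ or $\pi$, this is impossible, because a frame
  in $V^+$ has at most $m+1$ eigenvalues.
  Otherwise $y^- = R_zy^+$ by Lemma \ref{lem:charts}.
  The sets $S$ and $S'$ lie on disjoint arcs, so their convex hulls are
  disjoint, and this contradicts Proposition \ref{prop:count}.
  Thus the $m+4 = k+2$ sets $O_j$ cover $V$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $m = n-k$.
We recall the cohomology of Stiefel manifolds from \cite{james}.
The ring $H^*(V_{n,k}(\R);\Z/2)$ has a simple system of generators
$x_m, \ldots, x_{n-1}$, with $\deg x_i = i$ and $x_i^2 = x_{2i}$ for
$2i < n$.
The ring $H^*(V_{n,k}(\HH);\Z)$ is the exterior algebra on generators
$x_{m+1}, \ldots, x_n$, with $\deg x_i = 4i-1$.

\begin{lem}
  \label{lem:real}
  If $0 \leq j < k$, then
  $\wcat V_{2k-j,k}(\R) \geq k + \lceil j/2 \rceil$.
\end{lem}
\begin{proof}
  Here $n = 2m+j$, so there are $\lceil j/2 \rceil$ even numbers $2i$
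  with $2m \leq 2i < n$.
  In the non-zero product $x_m \cdots x_{n-1}$ we replace each of the
  corresponding factors $x_{2i}$ by $x_i^2$.
\end{proof}

The next bound is due to Kishimoto \cite{kishimoto}.
We include a short proof for the reader's convenience.

\begin{lem}
  \label{lem:quat}
  For $k \geq 2$ we have $\wcat V_{2k-2,k}(\HH) \geq k+1$.
\end{lem}
\begin{proof}
  Put $X = V_{n,k}(\HH)$ with $n = 2k-2 = 2m+2$.
  Let $T$ be the Postnikov section of the ring spectrum $ko$ with
  homotopy groups $\Z$ and $\Z/2$ in degrees $0$ and $1$.
  Its $k$-invariant is $Sq^2$.
  This operation vanishes on the cohomology of $Sp(n)$, and hence on
  that of $X$, which injects into it.
  So we have exact sequences of $T^*(X)$-modules
  \begin{equation*}
    0 \longrightarrow H^{*+1}(X;\Z/2) \overset{\eta}{\longrightarrow}
    T^*(X) \longrightarrow H^*(X;\Z) \longrightarrow 0.
  \end{equation*}
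  Choose lifts $\tilde x_i \in T^{4i-1}(X)$ of the generators.
  The group $H^{8m+7}(X;\Z/2)$ is spanned by $x_n$, so
  $\tilde x_{m+1}^2$ is either $0$ or $\eta(x_n)$.

  To decide between these, we restrict to the subspace of frames with
  $\rank(y-\iota) \leq 1$.
  This subspace is the Thom space of
  $\xi = \mathrm{ad} \oplus \mathrm{Hom}(\gamma,\HH^m)$ over
  $\HH P^{m+1}$, where $\gamma$ is the tautological line bundle and
  $\mathrm{ad}$ is its $3$-dimensional adjoint bundle \cite{miller}.
  The class $\tilde x_{m+1}$ restricts to a Thom class, whose square is
  its product with the Euler class of $\xi$ in $T$.

  Let $a$ generate $H^4(\HH P^{m+1};\Z)$.
  The Euler class of $\mathrm{Hom}(\gamma,\HH)$ is a lift of $\pm a$.
  Over $\HH P^1 = S^4$ the bundle $\mathrm{ad}$ is clutched by the
  double covering $S^3 \to SO(3)$, whose projection to $S^2$ is the
  Hopf map.
  So the Euler class of $\mathrm{ad}$ is $\eta(a)$, and that of $\xi$
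  is $\eta(a^{m+1}) \neq 0$.
  Therefore $\tilde x_{m+1}^2 = \eta(x_n)$, and
  \begin{equation*}
    \tilde x_{m+1}^3\,\tilde x_{m+2} \cdots \tilde x_{n-1}
    = \eta(x_{m+1} \cdots x_n) \neq 0.
  \end{equation*}
  The product on the left has $k+1$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  In cases (1) and (4) we have $\ell = k-1$, so Theorem \ref{thm:cone}
  gives $\Cat V \leq k+1$.
  Lemma \ref{lem:real} and Lemma \ref{lem:quat}, respectively, give
  $\wcat V \geq k+1$.
  In case (3) we have $\ell = k$, so $\Cat V \leq k$, and the non-zero
  product $x_{m+1} \cdots x_n$ gives $\wcat V \geq k$.
  Case (2) follows from Theorem \ref{thm:unitary} and Lemma
  \ref{lem:real} with $j = 2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
  The lower bound is Lemma \ref{lem:real}.
  Here $\ell = k-j \geq j$, so the sum in Theorem \ref{thm:cone} equals
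  $\ell + 2j = k+j$.
\end{proof}

\begin{rem}
  For $k \geq 6$, Corollary \ref{cor:range} shows that
  $\cat V_{2k-3,k}(\R)$ is $k+2$ or $k+3$.
  We do not know which value occurs.
\end{rem}

\end{document}
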